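\documentclass[12pt, oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{typearea}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
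\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}

\title{On the Growth of N\'eron--Severi Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety whose general curve section, in some projective embedding, has genus $q$. We show that the N\'eron--Severi group of $X$ has at most $8^q$ torsion elements, and we construct surfaces for which it has $2^{(q-7)/3}$. Hence the largest possible order is $\exp(\Theta(q))$. The previous bound, due to Gu, was $\exp(O(q\log q))$. The proof bounds the discriminant of the vanishing lattice of a Lefschetz pencil by means of theta functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper determines, up to a constant factor in the exponent, how large the torsion of the N\'eron--Severi group can be for a given sectional genus.

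Let $X$ be a smooth connected complex projective variety of dimension $n\geq2$, and let $L$ be a very ample line bundle on $X$. Following \cite{Gu26}, we denote the sectional genus by
\[
q(X,L):=1+\frac12\left(K_X\cdot L^{n-1}+(n-1)L^n\right).
\]
Let $\Pf(X,L)$ be the absolute value of the Pfaffian of the alternating form
\[
(\alpha,\beta)\longmapsto\int_X\alpha\cup\beta\cup c_1(L)^{n-1}
\]
on $H^1(X,\Z)$. It is a positive integer by the hard Lefschetz theorem, and it equals $1$ when $b_1(X)=0$.

\begin{thm}\label{thm:main}
For every such pair $(X,L)$,
\begin{equation}\label{eq:main}
\Pf(X,L)\cdot\#\NS(X)_{\tor}\leq 8^{\,q(X,L)-h^1(X,\cO_X)}.
\end{equation}
In particular, $\#\NS(X)_{\tor}\leq8^{\,q(X,L)}$.
\end{thm}

Exponential growth does occur, in every dimension.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For all $n\geq2$ and $h\geq1$ there is a pair $(X,L)$ as above with $\dim X=n$,
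\[
\NS(X)_{\tor}\simeq(\Z/2\Z)^{2h},
\qquad
q(X,L)=1+3(n-1)(nh+3n-4).
\]
For $n=2$ this gives $\#\NS(X)_{\tor}=2^{(q(X,L)-7)/3}$.
\item Inequality \eqref{eq:main} becomes false if $8$ is replaced by a number less than $2$.
\end{enumerate}
\end{thm}

Thus, if $T(q)$ is the maximum of $\#\NS(X)_{\tor}$ over all pairs with $q(X,L)\leq q$, then
\begin{equation}\label{eq:T}
\frac q3-4\leq\log_2T(q)\leq3q.
\end{equation}

Combined with effective very ampleness, Theorem~\ref{thm:main} shows that the logarithm of the torsion of a canonically polarized manifold is at most linear in its volume.

\begin{cor}\label{cor:ample}
If $L$ is only assumed to be ample, then
\[
\log_2\#\NS(X)_{\tor}\leq3n\,(2K_X+12n^nL)^n.
\]
In particular, if $K_X$ is ample, then $\log_2\#\NS(X)_{\tor}\leq3n(12n^n+2)^nK_X^n$. In no dimension $n\geq2$ can this last bound be replaced by $o(K_X^n)$.
\end{cor}

\subsection{Comparison with previous results}
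Kweon \cite{Kwe21} bounded $\#\NS(X)_{\tor}$ in terms of the degrees of equations for $X$ and the dimension of the ambient projective space. The best earlier bound that we know is the following.

\begin{thm}[Gu, {\cite[Theorem~1.1]{Gu26}}]\label{thm:Gu}
If $L$ is very ample and $q=q(X,L)\geq1$, then
\[
\#\NS(X)_{\tor}\leq\bigl(768q^5(q+2)\bigr)^q.
\]
\end{thm}

Theorem~\ref{thm:main} replaces the base $768q^5(q+2)$ by $8$. It also subtracts the irregularity from the exponent and gains the factor $\Pf(X,L)$. Theorem~\ref{thm:surface} gives a finer base, which is at most $6$ for surfaces that are not of general type.

Gu applied Theorem~\ref{thm:Gu} to torsion sections of abelian schemes over a curve, a case of the uniform boundedness problem treated by Looper--Yap \cite{LY26} and Gao--Gu \cite{GG26}. We do not revisit that application, because Huang \cite{Hua26} has since obtained a bound for it that is polynomial in the genus of the base.

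We do not find the optimal base. By \eqref{eq:T}, the number $\limsup T(q)^{1/q}$ lies between $2^{1/3}$ and $8$, and its value remains open. We also do not know whether a bound exponential in $q(X,L)$ holds when $L$ is merely ample.

\subsection{Strategy of proof}
We keep the two-step plan of \cite{Gu26}: an estimate for abelian varieties over $\PP^1$, followed by its application to a Lefschetz pencil. Gu credits the idea of using a pencil to Xinyi Yuan.

\subsubsection{A bound for a polarization over $\PP^1$}
The quantity we estimate is the degree of a polarization. The terms in the next statement are defined in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:P1}
Let $V$ be a nodal variation of rank $2r$ on $\PP^1$ with $s$ singular points. Suppose that its Hodge bundle is ample, of degree $\lambda$, and that at least one of the abelian varieties attached to $V$ is simple. Then
\[
\Pf(V)\leq\left(\frac{24\lambda}{s}\right)^r.
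\]
\end{thm}

As in the method of Gao--Gu \cite{GG26}, we construct an auxiliary section and compare a Liouville inequality with a multiplicity estimate. To obtain a constant base, none of the three steps may lose a power of $r$.

The section comes from an exact formula for the degree of a bundle of theta functions. This is a case of Moret-Bailly's key formula \cite{MB85} with boundary terms. The resulting constant $1/24$ is half the tropical moment of a circle; compare de Jong--Shokrieh \cite{dJS22}. The Liouville inequality loses nothing, because we weight the order of vanishing by the splitting type of the Hodge bundle. For the multiplicity estimate we use a weighted form of the successive minima of Ambro--Ito \cite{AI20}, and show that they are subadditive on a simple abelian variety.

\subsubsection{The vanishing lattice}
For the lattice $V$ spanned by the vanishing cycles of a Lefschetz pencil, $\Pf(V)$ is exactly the left side of \eqref{eq:main}. The very general abelian variety attached to $V$ is simple, by a theorem of Ciliberto--van der Geer \cite{CvdG92} whose proof we include. Finally, the Bogomolov--Miyaoka--Yau inequality gives $s\geq3\lambda$. It takes the place of the Arakelov inequality used in \cite{Gu26}.

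\section{Notation and preliminaries}\label{sec:prelim}

We write $\ee(x):=\exp(2\pi ix)$, and $u\cdot z$ for the standard bilinear product on $\C^r$.

For a lattice $\Lambda$ with a nondegenerate rational alternating form, let $\Pf(\Lambda)$ be the positive square root of its Gram determinant, with $\Pf(0)=1$. Equivalently, $\Pf(\Lambda)$ is the covolume of $\Lambda$ in the coordinates given by a symplectic basis of $\Lambda_\Q$.

\subsection{Nodal variations}
Let $\Sigma\subset\PP^1$ be a set of $s\geq1$ points, and put $U:=\PP^1\setminus\Sigma$. Let $V$ be a variation of $\Z$-Hodge structure on $U$, of rank $2r\geq2$ and type $\{(-1,0),(0,-1)\}$, with a $\Z$-valued polarization $\langle\ ,\ \rangle$. Signs are chosen as for the intersection form on $H_1$ of a curve. The number $\Pf(V):=\Pf(V_t)$ does not depend on $t\in U$.

\begin{defn}
We call $V$ a \emph{nodal variation} if, for every $v\in\Sigma$, the local monodromy at $v$ has the form
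\[
x\longmapsto x\pm\langle\gamma_v,x\rangle\gamma_v
\]
for a nonzero element $\gamma_v$ of a nearby fiber of $V$.
\end{defn}

We fix a nodal variation until the end of Section~\ref{sec:P1}. Each $V_{t,\R}$ is a complex vector space of dimension $r$. We divide it by the \emph{dual} lattice:
\[
\Lambda_t:=\{x\in V_{t,\Q}:\langle x,V_t\rangle\subset\Z\}\supset V_t,
\qquad
A_t:=V_{t,\R}/\Lambda_t.
\]
The $A_t$ are the \emph{abelian varieties attached to $V$}. They form a holomorphic family $\pi:\cA\to U$, and
\begin{equation}\label{eq:dualPf}
\Pf(\Lambda)=\Pf(V)^{-1}.
\end{equation}

For each $v\in\Sigma$, choose a symplectic basis $a_1,\dots,a_r,b_1,\dots,b_r$ of a nearby fiber of $V_\Q$, with $\langle a_i,b_i\rangle=1$ and
\[
a_1=\gamma_v.
\]
A \emph{chart} is a simply connected open subset of $U$ together with a parallel transport of one of these $s$ bases. In a chart, the $a_i$ form a complex basis of $V_{t,\R}$; let $z=(z_1,\dots,z_r)$ be the corresponding coordinates. The coordinate vectors of the $b_i$ are the columns of a holomorphic symmetric matrix $\tau(t)$ with $Y:=\operatorname{Im}\tau$ positive definite. We write $(u,u')$ for $\sum_i(u_ib_i+u_i'a_i)$, which is the point $z=\tau u+u'$. In this way $\Lambda$ becomes a lattice in $\Q^r\times\Q^r$, and at most $s$ different lattices occur.

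\begin{lemma}\label{lem:period}
Let $t$ be a coordinate on a small disc $\Delta$ centered at $v\in\Sigma$, and use the basis chosen at $v$. Then the $z_i$ are single-valued over $\Delta^*=\Delta\setminus\{0\}$, and
\[
\tau(t)=\frac{\log t}{2\pi i}E_{11}+\tau_0(t),
\]
where $E_{11}$ is the elementary matrix and $\tau_0$ is holomorphic on $\Delta$.
\end{lemma}

\begin{proof}
The monodromy sends $b_1$ to $b_1\pm a_1$ and fixes the other basis vectors. So it fixes $z$ and sends $\tau$ to $\tau\pm E_{11}$. For $k\in\Z^r$, the function $\ee(k\cdot\tau k)$ is single-valued, bounded and nowhere zero on $\Delta^*$, with winding number $\pm k_1^2$. Hence the sign is $+$, and this function is $t^{k_1^2}$ times a unit on $\Delta$. Thus $k\cdot\tau_0k$ is holomorphic on $\Delta$ for every $k$.
\end{proof}

The \emph{Hodge bundle} $\cE$ is the vector bundle on $\PP^1$ with fiber $(\Lie A_t)^\vee$ at $t\in U$, extended over each $v\in\Sigma$ by the frame $dz_1,\dots,dz_r$. By Lemma~\ref{lem:period}, this is Deligne's canonical extension. Put $\lambda:=\deg\cE$. Over $U$ we metrize $\det\cE$ by $\|\alpha\|^2=|\int_{A_t}\alpha\wedge\bar\alpha|$. In a chart,
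\begin{equation}\label{eq:hodge-norm}
\|dz_1\wedge\dots\wedge dz_r\|^2=2^r\Pf(\Lambda)\det Y.
\end{equation}

\subsection{Theta functions}
A reference for this subsection is \cite[Chapters~2, 3 and~8]{BL04}. Call an even integer $m>0$ \emph{admissible} if, in every chart,
\[
m\,u\cdot\tilde u'\in2\Z\qquad\text{for all }(u,u'),(\tilde u,\tilde u')\in\Lambda.
\]
Every sufficiently divisible $m$ is admissible. For such $m$, the functional equation
\begin{equation}\label{eq:automorphy}
f(z+\tau u+u')=\ee\left(-\frac m2\,u\cdot\tau u-m\,u\cdot z\right)f(z),
\qquad(u,u')\in\Lambda,
\end{equation}
defines a line bundle on $\cA$ over each chart, rigidified along the zero section.

The restriction of this bundle to $A_t$ is the ample Appell--Humbert bundle with polarization $m\langle\ ,\ \rangle$ and trivial semicharacter, so it is independent of the chart. Rigidified line bundles that are isomorphic on each fiber are uniquely isomorphic, by the seesaw principle. The local bundles therefore glue to a rigidified line bundle $\cL_m$ on $\cA$. By Riemann--Roch and \eqref{eq:dualPf}, the vector bundle $\cH_m:=\pi_*\cL_m$ on $U$ has rank
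\begin{equation}\label{eq:rank}
R_m:=h^0(A_t,\cL_m)=\frac{m^r}{\Pf(V)}.
\end{equation}

The bundle $\cL_m|_{A_t}$ has a unique Hermitian metric with translation-invariant curvature that is compatible with the rigidification. In a chart it is $|f(z)|^2\exp(-2\pi m\operatorname{Im}z\cdot Y^{-1}\operatorname{Im}z)$. Integrating against the Haar probability measure gives a Hermitian metric on $\cH_m$.

In a chart, define three lattices in $\Q^r$:
\begin{gather*}
\Lambda':=\{u':(0,u')\in\Lambda\},\qquad
\Lambda'':=\{u:(u,u')\in\Lambda\text{ for some }u'\},\\
P_m:=\{c\in\Q^r:m\,c\cdot\Lambda'\subset\Z\}.
\end{gather*}
Admissibility gives $\Lambda''\subset P_m$. The index is $m^r\covol(\Lambda')\covol(\Lambda'')=R_m$. Fix a set $G_m$ of representatives of $P_m/\Lambda''$, and for $c\in G_m$ put
\begin{equation}\label{eq:theta}
\vartheta_c:=\sum_{u\in\Lambda''}
\ee\left(\frac m2(c+u)\cdot\tau(c+u)+m(c+u)\cdot z+m\,c\cdot u'\right).
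\end{equation}
Here $u'$ is any vector with $(u,u')\in\Lambda$; the summand does not depend on this choice. Shifting the index of summation shows that $\vartheta_c$ satisfies \eqref{eq:automorphy}.

\begin{lemma}\label{lem:norm}
The $\vartheta_c$, for $c\in G_m$, form an orthogonal holomorphic frame of $\cH_m$ over the chart, and
\[
\|\vartheta_c\|^2=\covol(\Lambda'')^{-1}\det(2mY)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Write $z=\tau\xi+\xi'$, with $\xi'\in\R^r/\Lambda'$ and with $\xi$ in a fundamental domain for $\Lambda''$. As $c$ and $u$ vary, the functions $\ee(m(c+u)\cdot\xi')$ are distinct characters of $\R^r/\Lambda'$. Averaging over $\xi'$ therefore proves orthogonality, and turns the squared pointwise norm of $\vartheta_c$ into
\[
\sum_{u\in\Lambda''}\exp\bigl(-2\pi m(c+u+\xi)\cdot Y(c+u+\xi)\bigr).
\]
The integral of this sum over $\xi$ unfolds to $\int_{\R^r}\exp(-2\pi m\,\xi\cdot Y\xi)\,d\xi=\det(2mY)^{-1/2}$. This gives the norm. Since $\#G_m=R_m$, the $\vartheta_c$ form a frame.
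\end{proof}

\section{Theta functions at a singular point}\label{sec:local}

Fix $v\in\Sigma$, and use the disc $\Delta$ and the basis of Lemma~\ref{lem:period}. The fact that $a_1=\gamma_v$ belongs to $V$ has two consequences:
\begin{equation}\label{eq:integrality}
u_1\in\Z\quad\text{for }u\in\Lambda'',
\qquad\qquad
mc_1\in\Z\quad\text{for }c\in P_m.
\end{equation}
The first holds because $u_1=\langle a_1,(u,u')\rangle$ and $\Lambda$ is dual to $V$. The second holds because $a_1\in V\subset\Lambda$. For $c\in G_m$, define
\[
n_{v,c}:=\min_{u\in\Lambda''}\frac m2(c_1+u_1)^2,
\qquad
\widetilde\vartheta_c:=t^{-n_{v,c}}\vartheta_c.
\]

\begin{prop}\label{prop:local}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The $\widetilde\vartheta_c$ form a single-valued frame of $\cH_m$ over $\Delta^*$. As functions of $(z,t)$, they extend holomorphically to $\C^r\times\Delta$.
\item As $m\to\infty$ through admissible integers,
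\[
\frac1{R_m}\sum_{c\in G_m}n_{v,c}\geq\frac m{24}-o(m).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Replacing $\tau$ by $\tau+E_{11}$ multiplies the factor in \eqref{eq:automorphy} by $\ee(-mu_1^2/2)=1$. So \eqref{eq:automorphy} describes $\cL_m$ over all of $\Delta^*$.

By Lemma~\ref{lem:period}, the term of \eqref{eq:theta} indexed by $u$ is $t^{m(c_1+u_1)^2/2}$ times a holomorphic function on $\C^r\times\Delta$. By \eqref{eq:integrality}, and because $m$ is even, all these exponents are congruent to $mc_1^2/2$ modulo $\Z$. Hence every term of $\widetilde\vartheta_c$ is single-valued and holomorphic on $\C^r\times\Delta$. The series converges locally uniformly on $\C^r\times\Delta^*$. By the maximum principle in $t$, it does so on $\C^r\times\Delta$.

(ii) By \eqref{eq:integrality}, we have $n_{v,c}\geq\frac m2\dist(c_1,\Z)^2$, and $c\mapsto c_1$ induces a homomorphism $P_m/\Lambda''\to\R/\Z$. Its image is a finite cyclic group. The order of this group tends to infinity with $m$, because $mP_m$ is a fixed lattice in $\Q^r$. The average of $\frac12\dist(c_1,\Z)^2$ over $G_m$ is therefore a Riemann sum converging to
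\[
\int_{-1/2}^{1/2}\frac{x^2}2\,dx=\frac1{24}.\qedhere
\]
\end{proof}

\section{Existence of the auxiliary section}

Extend $\cH_m$ to a vector bundle on $\PP^1$, still denoted by $\cH_m$, by using the frame $(\widetilde\vartheta_c)$ at each point of $\Sigma$.

\begin{prop}\label{prop:degree}
For every admissible $m$,
\begin{equation}\label{eq:degree}
\deg\cH_m=-\frac{R_m\lambda}2+\sum_{v\in\Sigma}\sum_{c}n_{v,c}.
\end{equation}
Consequently, $\cH_m$ has a direct summand $\cO_{\PP^1}(d_m)$ with
\begin{equation}\label{eq:dm}
d_m\geq\frac{ms}{24}-o(m).
\end{equation}
\end{prop}

\begin{proof}
Consider the line bundle $\cN:=(\det\cH_m)^{\otimes2}\otimes(\det\cE)^{\otimes R_m}$, with its induced metric over $U$. In a chart, the holomorphic frame
\[
\Bigl(\bigwedge_c\vartheta_c\Bigr)^{\otimes2}\otimes(dz_1\wedge\dots\wedge dz_r)^{\otimes R_m}
\]
has constant norm, because the powers of $\det Y$ from Lemma~\ref{lem:norm} and \eqref{eq:hodge-norm} cancel. Replacing $\vartheta_c$ by $\widetilde\vartheta_c$, we see that near $v\in\Sigma$ the bundle $\cN$ has a frame whose norm is a constant multiple of $|t|^{-2\sum_cn_{v,c}}$.

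Let $\sigma$ be a nonzero meromorphic section of $\cN$. Then $\partial\log\|\sigma\|^2$ is a meromorphic one-form on $\PP^1$. Its residue is $\ord_t\sigma$ at $t\in U$ and $\ord_v\sigma-2\sum_cn_{v,c}$ at $v\in\Sigma$. The residue theorem gives $\deg\cN=2\sum_{v,c}n_{v,c}$, which is \eqref{eq:degree}.

The bundle $\cH_m$ is a direct sum of line bundles, and one of them has degree at least $\deg\cH_m/R_m$. So \eqref{eq:dm} follows from Proposition~\ref{prop:local}(ii).
\end{proof}

\section{Weighted multiplicities and the Liouville inequality}

Let $A$ be a complex abelian variety of dimension $r\geq1$. Fix linear coordinates $y_1,\dots,y_r$ on $\Lie A$ and positive integers $w=(w_1,\dots,w_r)$. Let $\partial_1,\dots,\partial_r$ be the invariant vector fields dual to the $y_i$. For a nonzero section $f$ of a line bundle and a point $x\in A$, put
\[
\ord^w_x(f):=\min\{w\cdot\alpha:\alpha\in\Z_{\geq0}^r,\ \partial^\alpha f(x)\neq0\},
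\]
computed in a local trivialization. This is the least weight of a monomial in the Taylor series of $f$ at $x$. It is independent of the trivialization, additive in products, and compatible with translations.

\subsection{The multiplicity estimate}

\begin{prop}\label{prop:mult}
Suppose that $A$ is simple. Let $M$ be an ample line bundle on $A$, and let $0\neq f\in H^0(A,M)$. Then
\[
\ord^w_0(f)\leq r\,\bigl(w_1\cdots w_r\,h^0(A,M)\bigr)^{1/r}.
\]
\end{prop}

For a principal polarization and $w=(1,\dots,1)$, this is Koll\'ar's bound for the multiplicity of a theta divisor \cite[Chapter~17]{Kol95}.

Replacing $(M,f)$ by $(M^{3},f^3)$ multiplies both sides by $3$, so we assume that $M$ is very ample. For $\rho\geq0$, let $Z_\rho\subset A$ be the common zero set of all sections
\[
f\in H^0(A,M^k),\quad k\geq1,\quad\text{with }\ord_0^w(f)>k\rho.
\]
These closed sets contain $0$ and increase with $\rho$. They equal $A$ for large $\rho$, since a nonzero section of $M^k$ has ordinary multiplicity at most $k\,c_1(M)^r$. Define
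\[
\epsilon_j:=\inf\{\rho\geq0:\dim_0Z_\rho\geq j\}\qquad(1\leq j\leq r),
\]
where $\dim_0$ is the local dimension at $0$. Then $\epsilon_1\leq\dots\leq\epsilon_r$. Since $Z_\rho=A$ for $\rho>\epsilon_r$,
\begin{equation}\label{eq:top}
\ord^w_0(f)\leq\epsilon_r\qquad\text{for all }0\neq f\in H^0(A,M).
\end{equation}
For $w=(1,\dots,1)$ the $\epsilon_j$ are the successive minima of \cite{AI20}, in reverse order, and the next lemma is one half of the Minkowski-type theorem proved there.

\begin{lemma}\label{lem:bezout}
We have $\epsilon_1\cdots\epsilon_r\leq r!\,w_1\cdots w_r\,h^0(A,M)$.
\end{lemma}

\begin{proof}
We may assume $\epsilon_1>0$. Fix numbers $0\leq\rho_j<\epsilon_j$. By descending induction on $j$, we choose $f_j\in H^0(A,M^{k_j})$ with $\ord_0^w(f_j)>k_j\rho_j$, such that every component of $\{f_j=\dots=f_r=0\}$ through $0$ has dimension $j-1$.

Suppose that $f_{j+1},\dots,f_r$ have been chosen. Each component through $0$ of their common zero set has dimension $j$, so it is not contained in $Z_{\rho_j}$. Hence one of the sections defining $Z_{\rho_j}$ does not vanish identically on it. Raise these finitely many sections to a common degree, and let $f_j$ be a general linear combination. This completes the induction.

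Now $0$ is an isolated common zero of $f_1,\dots,f_r$. Let $\mu$ be the local intersection number there. Small general translates of the $r$ divisors intersect properly on $A$, and have $\mu$ intersection points near $0$, counted with multiplicity. Therefore
\[
\mu\leq k_1\cdots k_r\,c_1(M)^r=k_1\cdots k_r\,r!\,h^0(A,M).
\]
The substitution $y_i=\eta_i^{w_i}$ is finite and flat of degree $w_1\cdots w_r$. It turns $f_j$ into a germ of ordinary multiplicity $\ord^w_0(f_j)$. A local intersection number is at least the product of the multiplicities \cite[Section~12.4]{Ful98}, so
\[
w_1\cdots w_r\,\mu\geq\prod_j\ord_0^w(f_j)\geq\prod_jk_j\rho_j.
\]
Combine the two inequalities and let $\rho_j\to\epsilon_j$.
\end{proof}

The following argument by differentiation is of the kind used in \cite{EKL95}.

\begin{lemma}\label{lem:sum}
We have $Z_\rho+Z_{\rho'}\subset Z_{\rho+\rho'}$ for all $\rho,\rho'\geq0$.
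\end{lemma}

\begin{proof}
Let $x\in Z_\rho$, let $N$ be algebraically equivalent to $M^k$ with $k\geq1$, and let $0\neq f\in H^0(A,N)$. We claim that
\begin{equation}\label{eq:lipschitz}
\ord^w_x(f)\geq\ord^w_0(f)-k\rho.
\end{equation}

Put $\ell:=\ord_x^w(f)$. Let $\cD$ be the sheaf of differential operators $N\to N$ which, in a local trivialization, have the form $\sum_{w\cdot\alpha\leq\ell}g_\alpha\partial^\alpha$. By the Leibniz rule, a change of trivialization alters $\partial^\alpha$ only by terms of smaller weight. So $\cD$ is a well-defined locally free left $\cO_A$-module, and its filtration by weight has trivial vector bundles as graded pieces.

Put $N':=M^{k+r+1}\otimes N^{-1}$. For $1\leq i\leq r$ the line bundle $N'\otimes M^{-i}$ is ample, so $H^i(A,N'\otimes M^{-i}\otimes\cD)=0$. By Castelnuovo--Mumford regularity, $N'\otimes\cD$ is globally generated. Its global sections are differential operators $\Phi:N\to M^{k+r+1}$. By the definition of $\ell$, the linear map $\Phi\mapsto(\Phi f)(x)$ is nonzero on the fiber of $N'\otimes\cD$ at $x$. Hence some global $\Phi$ has $(\Phi f)(x)\neq0$. Since $x\in Z_\rho$, we get
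\[
(k+r+1)\rho\geq\ord_0^w(\Phi f)\geq\ord_0^w(f)-\ord_x^w(f).
\]
Apply this inequality to $f^j$, divide by $j$, and let $j\to\infty$. This proves \eqref{eq:lipschitz}.

Now let $x\in Z_\rho$ and $x'\in Z_{\rho'}$, and let $0\neq f\in H^0(A,M^k)$ satisfy $\ord_0^w(f)>k(\rho+\rho')$. By \eqref{eq:lipschitz}, $\ord^w_x(f)>k\rho'$. Applying \eqref{eq:lipschitz} to the point $x'$ and the translate $f(x+\,\cdot\,)$ gives $\ord^w_{x+x'}(f)>0$. Thus $x+x'\in Z_{\rho+\rho'}$.
\end{proof}

Simplicity enters only through the next lemma, which is known; see \cite{Deb95}.

\begin{lemma}\label{lem:dimension}
If $A$ is simple and $W,W'\subset A$ are irreducible closed subvarieties, then
\[
\dim(W+W')=\min\{r,\dim W+\dim W'\}.
\]
\end{lemma}

\begin{proof}
Suppose that the dimension is smaller. Let $p$ be a smooth point of $W+W'$, and let $T\subsetneq\Lie A$ be the tangent space at $p$, translated to $0$. The fiber of $W\times W'\to W+W'$ over $p$ has positive dimension. So there is an irreducible curve $B\subset W$ with $p-B\subset W'$.

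For each smooth point $b\in B$, the curve $B+(p-b)$ lies in $W+W'$ and passes through $p$. Hence the tangent line of $B$ at $b$, translated to $0$, lies in $T$. It follows that some nonzero invariant one-form vanishes on $B$. The image in $A$ of the Jacobian of the normalization of $B$ is then a nonzero proper abelian subvariety, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mult}]
Apply Lemmas~\ref{lem:sum} and \ref{lem:dimension} to components through $0$ of $Z_\rho$ and $Z_{\rho'}$, for $\rho>\epsilon_i$ and $\rho'>\epsilon_j$. This gives
\begin{equation}\label{eq:subadditive}
\epsilon_{i+j}\leq\epsilon_i+\epsilon_j\qquad(i+j\leq r).
\end{equation}
By \eqref{eq:top} we may assume $\epsilon_r>0$, and then $\epsilon_1\geq\epsilon_r/r>0$. Put
\[
e_j:=r\epsilon_j/\epsilon_r,\qquad E_k:=e_1+\dots+e_k.
\]
We claim that $e_1\cdots e_r\geq r!$.

For $0\leq k<r$, inequality \eqref{eq:subadditive} gives
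\[
2E_k=\sum_{j=1}^k(e_j+e_{k+1-j})\geq ke_{k+1}.
\]
Taking $k=r-1$, we obtain $2E_r\geq(r+1)e_r=r(r+1)$. For general $k$, the same inequality reads $(k+2)E_k\geq kE_{k+1}$. By descending induction, $E_k\geq k(k+1)/2$ for every $k\leq r$. Now use $\log x\leq x-1$ and summation by parts, with the convention $1/e_{r+1}:=0$:
\[
\sum_{j=1}^r\log\frac j{e_j}
\leq\sum_{j=1}^r\frac{j-e_j}{e_j}
=\sum_{k=1}^r\left(\frac1{e_k}-\frac1{e_{k+1}}\right)\left(\frac{k(k+1)}2-E_k\right)\leq0.
\]
The last step uses that the $e_j$ are nondecreasing. This proves the claim.

By the claim and Lemma~\ref{lem:bezout},
\[
r!\,(\epsilon_r/r)^r\leq\epsilon_1\cdots\epsilon_r\leq r!\,w_1\cdots w_r\,h^0(A,M).
\]
The proposition now follows from \eqref{eq:top}.
\end{proof}

\subsection{The Liouville inequality}
We return to the nodal variation $V$, and assume that $\cE$ is ample. Fix a splitting
\begin{equation}\label{eq:splitting}
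\cE=\bigoplus_{i=1}^r\cO_{\PP^1}(w_i),\qquad w_i\geq1,\qquad\sum_iw_i=\lambda.
\end{equation}
Local generators $y_i$ of the summands give linear coordinates on each $\Lie A_t$, unique up to scaling. They define an order $\ord_0^w$ on $A_t$ for every $t\in U$.

\begin{lemma}\label{lem:liouville}
Let $\cO_{\PP^1}(d)$ be a direct summand of $\cH_m$, and let $f_t\in H^0(A_t,\cL_m)$ span its fiber at $t\in U$. Then $\ord^w_0(f_t)\geq d$.
\end{lemma}

\begin{proof}
Put $k:=\min_{t\in U}\ord_0^w(f_t)$. Over a chart, or over one of the discs of Section~\ref{sec:local}, a local section $f$ of $\cO_{\PP^1}(d)$ is a holomorphic function on the total space of $\cE^\vee$. At the points of $\Sigma$ this is Proposition~\ref{prop:local}(i). Expand it as
\[
f=\sum_\alpha f_\alpha(t)\,y^\alpha.
\]
The $f_\alpha$ are holomorphic, and they vanish identically when $w\cdot\alpha<k$.

On an overlap, the two functions representing $f$ differ by a holomorphic factor. This factor equals $1$ along the zero section, because both descriptions of $\cL_m$ respect the rigidification. As all $w_i$ are positive, multiplication by such a factor does not change the terms of weight $k$. So for each $\alpha$ with $w\cdot\alpha=k$, the rule $f\mapsto f_\alpha y^\alpha$ defines a homomorphism
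\[
\cO_{\PP^1}(d)\longrightarrow\bigotimes_i\cO_{\PP^1}(w_i)^{\otimes\alpha_i}=\cO_{\PP^1}(k)
\]
on all of $\PP^1$. By the choice of $k$, one of these homomorphisms is nonzero. Hence $d\leq k$.
\end{proof}

\section{\texorpdfstring{The Pfaffian bound over $\PP^1$}{The Pfaffian bound over the projective line}}\label{sec:P1}

\begin{proof}[Proof of Theorem~\ref{thm:P1}]
Fix the splitting \eqref{eq:splitting} and a point $t\in U$ such that $A_t$ is simple. For admissible $m$, let $f\in H^0(A_t,\cL_m)$ span the fiber of the summand $\cO_{\PP^1}(d_m)$ of Proposition~\ref{prop:degree}. By \eqref{eq:dm}, Lemma~\ref{lem:liouville}, Proposition~\ref{prop:mult} and \eqref{eq:rank},
\[
\frac{ms}{24}-o(m)\leq d_m\leq\ord_0^w(f)
\leq r\left(w_1\cdots w_r\frac{m^r}{\Pf(V)}\right)^{1/r}
\leq\frac{m\lambda}{\Pf(V)^{1/r}}.
\]
The last step is the inequality between the geometric and arithmetic means. Divide by $m$ and let $m\to\infty$.
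\end{proof}

For a general pencil of plane cubics, $r=\lambda=\Pf(V)=1$ and $s=12$. So the constant $24$ is within a factor $2$ of the best possible one.

\section{\texorpdfstring{The vanishing lattice and the bound for $\NS(X)_{\tor}$}{The vanishing lattice and the torsion bound}}

\subsection{Reduction to surfaces}
The exponential sequence gives $\NS(X)_{\tor}=H^2(X,\Z)_{\tor}$. By the universal coefficient theorem,
\begin{equation}\label{eq:NS-H1}
\NS(X)_{\tor}\simeq\operatorname{Hom}\bigl(H_1(X,\Z)_{\tor},\Q/\Z\bigr).
\end{equation}
Let $S\subset X$ be the intersection of $n-2$ general members of $|L|$. The weak Lefschetz theorem gives $H_1(S,\Z)\simeq H_1(X,\Z)$. Hence $(S,L|_S)$ and $(X,L)$ have the same torsion group, irregularity and Pfaffian. They also have the same sectional genus. Theorem~\ref{thm:main} therefore follows from the next statement, in which $e(S)$ is the topological Euler characteristic.

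\begin{thm}\label{thm:surface}
Let $L$ be very ample on a smooth connected complex projective surface $S$. Put $q:=q(S,L)$ and $r:=q-h^1(\cO_S)$. If $r=0$, then $\Pf(S,L)\cdot\#\NS(S)_{\tor}=1$. Otherwise
\[
\Pf(S,L)\cdot\#\NS(S)_{\tor}\leq\beta^r,
\qquad
\beta:=\frac{24\,(\chi(\cO_S)+q-1)}{e(S)+L^2+4q-4},
\]
and $\beta\leq8$. Moreover, $\beta\leq6$ if the signature of $S$ is at most $L^2$, in particular if $S$ is not of general type.
\end{thm}

\subsection{The vanishing lattice}
Choose a general pencil in $|L|$ and blow up its $L^2$ base points. This gives a fibration $p:\widetilde S\to\PP^1$ in curves of genus $q$, in which each singular fiber has a single node. Let $\Sigma$ be the set of critical values, put $s:=\#\Sigma$ and $U:=\PP^1\setminus\Sigma$, and let $C$ be a smooth fiber. Fix a distinguished system of paths to the points of $\Sigma$, with vanishing cycles $\gamma_v\in H_1(C,\Z)$.

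We use the following classical facts; see \cite{Lam81} or \cite[Chapters~2 and~3]{Voi03}.
\begin{enumerate}[label=(L\arabic*)]
\item The map $H_1(C,\Z)\to H_1(S,\Z)$ is surjective. Its kernel $V$ is generated by the $\gamma_v$, and the intersection form is nondegenerate on $V$.
\item The monodromy group is generated by the local monodromies $T_v:x\mapsto x\pm\langle\gamma_v,x\rangle\gamma_v$.
\item Up to sign, the $\gamma_v$ lie in a single orbit of the monodromy group.
\end{enumerate}
In particular, $V$ has rank $2r$.

\begin{lemma}\label{lem:pfaffian}
We have $\Pf(V)=\Pf(S,L)\cdot\#\NS(S)_{\tor}$.
\end{lemma}

\begin{proof}
Let $\overline V$ be the saturation of $V$ in $H_1(C,\Z)$. By (L1), $\overline V/V\simeq H_1(S,\Z)_{\tor}$. So \eqref{eq:NS-H1} gives $\Pf(V)=\#\NS(S)_{\tor}\cdot\Pf(\overline V)$.

In a unimodular lattice, a primitive nondegenerate sublattice and its orthogonal complement have the same discriminant. Hence $\Pf(\overline V)=\Pf(V^\perp)$. By (L1), Poincar\'e duality on $C$ identifies $V^\perp$ with the image of the injection $H^1(S,\Z)\to H^1(C,\Z)$. Finally $\int_C\alpha\cup\alpha'=\int_S\alpha\cup\alpha'\cup c_1(L)$ for $\alpha,\alpha'\in H^1(S,\Z)$, so $\Pf(V^\perp)=\Pf(S,L)$.
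\end{proof}

Assume now that $r\geq1$. Then $\Sigma\neq\varnothing$, and every $\gamma_v$ is nonzero by (L1) and (L3). The kernels $V_t$ of the maps $H_1(p^{-1}(t),\Z)\to H_1(S,\Z)$ form a polarized variation of Hodge structure on $U$. It is nodal by (L2). We check the two remaining hypotheses of Theorem~\ref{thm:P1}.

\begin{lemma}[Ciliberto--van der Geer]\label{lem:simple}
For all but countably many $t\in U$, the abelian variety $A_t$ is simple.
\end{lemma}

\begin{proof}
Trivialize the local system on the universal cover $\widetilde U$. For $\phi\in\End(V)$, the points at which $\phi$ preserves the Hodge structure form a closed analytic subset of $\widetilde U$. This subset is either countable or all of $\widetilde U$. Let $\cR$ be the ring of those $\phi$ for which it is all of $\widetilde U$. Then $\End(A_t)_\Q=\cR_\Q$ outside a countable set, so it suffices to show that $\cR$ consists of scalars.

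The monodromy group acts on the lattice $\cR$ by conjugation. It preserves the positive definite Rosati form $\operatorname{tr}(\phi\phi^\dagger)$, where $\dagger$ is the adjoint for $\langle\ ,\ \rangle$. So it acts through a finite group. Each $T_v$ acts unipotently, hence trivially. By (L2), every $\phi\in\cR$ therefore commutes with the monodromy group. In particular, $\phi$ preserves the line $(T_v-1)V_\Q=\Q\gamma_v$. By (L3) its eigenvalue on this line is independent of $v$, and by (L1) it is a scalar.
\end{proof}

\begin{lemma}\label{lem:hodge}
The Hodge bundle $\cE$ of $V$ is ample, and
\[
\lambda=\chi(\cO_S)+q-1,\qquad s=e(S)+L^2+4q-4.
\]
\end{lemma}

\begin{proof}
Put $i:=h^1(\cO_S)$. Since $p$ is semistable, $p_*\omega_{\widetilde S/\PP^1}$ is the canonical extension of the Hodge bundle of the smooth fibers \cite[Theorem~2.6]{Kol86}. The variation $H_1(p^{-1}(t),\Q)$ is the direct sum of $V_\Q$ and $V_\Q^\perp$. The second summand is constant, as it comes from $H^1(S,\Q)$. Therefore
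\[
p_*\omega_{\widetilde S}\simeq\cE(-2)\oplus\cO_{\PP^1}(-2)^{\oplus i},
\qquad
R^1p_*\omega_{\widetilde S}\simeq\cO_{\PP^1}(-2).
\]
The Leray spectral sequence gives $i=h^1(\omega_{\widetilde S})=h^1(\cE(-2))+i$. So every summand of $\cE$ has degree at least $1$. It also gives $p_g(S)=h^0(\cE(-2))=\lambda-r$, which is the formula for $\lambda$.

Each singular fiber has Euler characteristic $e(C)+1$. Hence $e(S)+L^2=e(\widetilde S)=2(2-2q)+s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
If $r=0$, then $V=0$ and Lemma~\ref{lem:pfaffian} gives the result. If $r\geq1$, the bound by $\beta^r$ follows from Theorem~\ref{thm:P1} and Lemmas~\ref{lem:pfaffian}--\ref{lem:hodge}, because $\beta=24\lambda/s$.

It remains to estimate $\beta$. We have
\[
s-3\lambda=\bigl(e(S)-3\chi(\cO_S)\bigr)+L^2+q-1.
\]
If $S$ is not birationally ruled, its minimal model satisfies $K^2\leq3e$. This is the Bogomolov--Miyaoka--Yau inequality for surfaces of general type, and in the other cases $K^2=0\leq e$; see \cite[Chapters~VI and~VII]{BHPV}. By Noether's formula, the minimal model has $e\geq3\chi$, and blowing up preserves this inequality.

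If $S$ is birationally ruled, with irregularity $i$, then $\chi(\cO_S)=1-i$ and $e(S)\geq3-4i$. So $e(S)-3\chi(\cO_S)\geq-i\geq-q$. In both cases $s\geq3\lambda$, that is, $\beta\leq8$.

Finally, the signature of $S$ is $4\chi(\cO_S)-e(S)$, and
\[
s-4\lambda=L^2-\bigl(4\chi(\cO_S)-e(S)\bigr).
\]
So $\beta\leq6$ when the signature is at most $L^2$. A surface that is not of general type has signature at most $1$.
\end{proof}

\section{Sharpness and ample line bundles}

The torsion in our examples comes from a classical construction. Let $x:H\to\PP^1$ be a double cover of genus $h\geq1$. Let $F\to F'$ be a connected \'etale double cover of smooth projective curves. The two covering involutions together act freely on $F\times H$, and we put
\[
S_{F,H}:=(F\times H)/(\Z/2\Z).
\]

\begin{lemma}\label{lem:example-torsion}
We have $H_1(S_{F,H},\Z)_{\tor}\simeq(\Z/2\Z)^{2h}$.
\end{lemma}

\begin{proof}
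The map $S_{F,H}\to F'$ is a fiber bundle with fiber $H$, and a ramification point of $x$ gives a section. So $\pi_1(S_{F,H})=\pi_1(H)\rtimes\pi_1(F')$. The image of $\pi_1(F')$ in the automorphism group of $H_1(H,\Z)$ is $\{\pm1\}$. Abelianizing, we get
\[
H_1(S_{F,H},\Z)\simeq H_1(F',\Z)\oplus H_1(H,\Z)/2H_1(H,\Z).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:example-embedding}
If $F$ has genus one, then $S:=S_{F,H}$ carries a very ample line bundle $L_S$ with
\[
L_S^2=6(h+3),\qquad K_S\cdot L_S=6(h-1).
\]
\end{lemma}

\begin{proof}
Pull back a line bundle of degree $3$ from $F'$ to $F$. Let $\mathbf u$ be a basis of the invariant sections of the pullback, and $\mathbf u'$ a basis of the anti-invariant ones. Each of $\mathbf u$ and $\mathbf u'$ gives a complete linear system of degree $3$ on $F'$, and so embeds $F'$ in $\PP^2$. Together they embed $F$ in $\PP^5$.

Divide the ramification points of $x$ into two disjoint reduced divisors $D$ and $D'$ of degree $h+1$. Write $H$ as $y^2=g_1(x)g_2(x)$ accordingly, with $\deg g_1=\deg g_2=h+1$. The anti-invariant function $y/g_1$ has divisor $D'-D$. Hence $\cO_H(D)$ has an invariant section $\sigma$ with divisor $D$ and an anti-invariant section $\sigma'$ with divisor $D'$. The morphism
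\[
F\times H\longrightarrow\PP^1\times\PP^5,\qquad
(a,b)\longmapsto\bigl(x(b),[\sigma(b)\mathbf u(a):\sigma'(b)\mathbf u'(a)]\bigr)
\]
is invariant under the involution, so it descends to $\varphi:S\to\PP^1\times\PP^5$.

We check that $\varphi$ is injective and immersive along each fiber of $S\to\PP^1$. If $b\notin D\cup D'$, the fiber over $x(b)$ is a smooth copy of $F$, and $\varphi$ embeds it in $\PP^5$. The first component of $\varphi$ is immersive in the transverse direction.

If $b\in D$, the reduced fiber is $F'$, and $\mathbf u'$ embeds it in the plane $\{[\mathbf 0:*]\}\subset\PP^5$. The derivative of $\varphi$ in the direction of $H$ is not tangent to this plane, because $\sigma$ has a simple zero at $b$ and $\mathbf u(a)\neq\mathbf 0$. The case $b\in D'$ is symmetric. Thus $\varphi$ is a closed embedding.

Put $L_S:=\varphi^*\cO(1,1)$. Its pullback to $F\times H$ is an exterior product of bidegree $(6,h+3)$, and the pullback of $K_S$ has bidegree $(0,2h-2)$. Compute the intersection numbers on $F\times H$ and divide by $2$.
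\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) With $(S,L_S)$ as in Lemma~\ref{lem:example-embedding}, take $X:=S\times\PP^{n-2}$ and $L:=L_S\boxtimes\cO(1)$. The torsion group is given by Lemma~\ref{lem:example-torsion} and \eqref{eq:NS-H1}. The class $K_X+(n-1)L$ is the pullback of $K_S+(n-1)L_S$. Hence
\[
2q(X,L)-2=(n-1)\bigl(K_S\cdot L_S+(n-1)L_S^2\bigr)=6(n-1)(nh+3n-4).
\]

(ii) Let $B$ be a smooth plane curve of degree $d$ and genus $g=(d-1)(d-2)/2$. Take $X:=\PP^1\times B$ and $L:=\cO(2)\boxtimes\cO_B(1)$. The form on $H^1(X,\Z)=H^1(B,\Z)$ is twice the intersection form of $B$, so $\Pf(X,L)=2^g$. On the other hand $q(X,L)=2g+d-1$, so the exponent in \eqref{eq:main} is $g+d-1$. Let $d\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ample}]
By Demailly's theorem \cite{Dem93}, $L':=2K_X+12n^nL$ is very ample for every ample $L$. Since $K_X\cdot(L')^{n-1}\leq\frac12(L')^n$, we have
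\[
q(X,L')\leq1+\frac12\left(n-\frac12\right)(L')^n\leq n\,(L')^n.
\]
Theorem~\ref{thm:main} now gives the first bound. The second is the case $L=K_X$.

For the last assertion, take $F$ of genus $3$ and $h\geq2$, and let $B$ be a curve of genus $2$. The variety $X:=S_{F,H}\times B^{n-2}$ has ample canonical bundle, with $K_X^n=2^nn!\,(h-1)$. By Lemma~\ref{lem:example-torsion} and \eqref{eq:NS-H1}, $\log_2\#\NS(X)_{\tor}=2h$.
\end{proof}

\end{document}
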